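# Visibly Pushdown Separability of PVASS is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given two visibly pushdown vector addition systems with states, we show how to decide whether a visibly pushdown automaton, which has no counters, separates their reachability languages. The problem contains both PVASS reachability and regular separability of VASS languages. We extract a finite certificate of inseparability from two nonstandard derivation trees that no automaton can tell apart. The central step pumps all branches of a recursion at once.

## 1 Introduction

A pushdown vector addition system with states (PVASS) is a recursive program with non-negative counters. Guttenberg, Keskin, and Meyer proved that reachability is decidable in this model [8]. Their algorithm tells us *whether* two counter systems running on the same stack have a common behavior. Separability asks *why* they have none: is there a reason that does not mention counters?

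Without a stack, this is regular separability of VASS languages, which Keskin and Meyer showed to be decidable [10]. With a stack, regular separability is undecidable even if there are no counters and the input dictates the stack operations [11]. We show that decidability returns when the separator may use the stack too.

Fix an alphabet partitioned into calls, returns, and internal letters. A *visibly pushdown VASS* is a nondeterministic PVASS that pushes one symbol on each call, pops one on each return, and otherwise leaves the stack alone. Silent transitions are allowed. A run starts with empty stack and zero counters, and accepts in a final state with empty stack and zero counters. Systems without counters define the *visibly pushdown languages* (VPLs) of well-matched words.

**Theorem 1.** *Given visibly pushdown VASS with languages $L_1,L_2$, it is decidable whether some VPL contains $L_1$ and is disjoint from $L_2$.*

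For alphabets without calls and returns, this is the decidability result of [10]. PVASS reachability reduces to the case $L_1=L_2$. One half of our algorithm calls the procedure of [8], and we obtain no complexity bound.

**Techniques:** Inseparability means that, for every $k$, two runs look the same to all automata with $k$ states. We take $k$ infinite and obtain two nonstandard derivation trees with the same monadic second-order (MSO) theory. Each tree carries the counter values of only one system, but properties of these values can be copied to the other tree.

From these trees we extract a finite argument that works for all $k$. We show that it can be carried out in a fixed formal theory, so the algorithm can search for a proof.

The main obstacle is recursion. To confuse an automaton with $k$ states, a procedure $Y$ may have to repeat a loop $k!$ times, and so may need a counter value that grows with $k$. Consider $X\to (+1)\,X\,X\,(-1)\mid Y$. Every pumping context for $X$ contains a second call to $X$, which needs pumping itself. Hence no fixed context works for all $k$. We break this circle by a downward induction on a surplus of tokens, which is lent to each recursive call in turn.

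**Related Work:** Regular separability is decidable for coverability languages [5], Parikh automata [3], and several mixed cases [6]. It is undecidable for one-counter automata with zero tests [4]. We know of no earlier result for visibly pushdown VASS. Reachability in branching VAS was solved in [2]; our argument does not cover that model, where calls divide the tokens among themselves.

Our notion of nearness is a pointwise form of the asymptotic overapproximations of [7], which go back to Leroux [12]. Three ideas are adapted from [8]: arranging repetitions in a tree of logarithmic height, combining a pump that ignores one counter with an integer pump, and treating large and small inputs separately. We also use acceleration [9] and Parikh's cycle decomposition [13].

**Structure:** Section 2 reduces Theorem 1 to a provability statement. Sections 3 and 4 develop the tools. Section 5 treats paths, and Section 6 treats trees.

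## 2 Proof Outline

A *grammar VAS* has a start symbol $S$ and rules $X\to YZ$ and $X\to a$ with $a\in\mathbb Z^d$. We partition its counters into groups $1$ and $2$. Let $\mathcal T_i$ be the set of derivation trees whose yield takes the counters of group $i$ from zero to zero and keeps them non-negative.

**Lemma 2.** *One can compute a grammar VAS such that a VPL separates $L_1,L_2$ if and only if a regular tree language separates $\mathcal T_1,\mathcal T_2$.*

*Proof.* A set of well-matched words is a VPL iff it is MSO-definable using the matching relation, iff its parse trees in the usual unambiguous grammar form a regular tree language [1].

Annotate each letter of a word with one transition of each system. At the start and after each letter, insert one block of silent transitions of each system, as internal letters. Let $A_i$ contain the annotated words whose $i$-th annotation is an accepting run.

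A separator for $L_1,L_2$ pulls back to one for $A_1,A_2$. Conversely, if $U$ separates $A_1,A_2$, then $\{w\mid\exists\alpha_1\forall\alpha_2\ (w,\alpha_1,\alpha_2)\in U\}$ separates $L_1,L_2$. This set is MSO-definable, because a silent block matters only through its action on an automaton for $U$.

Let $P_i\supseteq A_i$ be the VPL that checks the $i$-th annotation but ignores counters. If $U$ separates $A_1\cap P_2$ from $A_2\cap P_1$, then $P_1\cap(U\cup\overline{P_2})$ separates $A_1$ from $A_2$. So we may restrict to $P_1\cap P_2$. Take the grammar of well-matched words in binary form and refine it by a deterministic tree automaton for $P_1\cap P_2$. Let the non-terminal of each letter produce that letter's counter updates, and replace $\varepsilon$ by $0$. ∎

*Provable* will mean provable in Zermelo set theory with choice. This theory is recursively axiomatized. Its arithmetical theorems are true, since it holds in $V_{\omega+\omega}$.

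**Proposition 3 (Provability).** *If no regular tree language separates $\mathcal T_1$ and $\mathcal T_2$, then this fact is provable.*

Theorem 1 follows by running two searches in parallel. One looks for a proof of inseparability. The other enumerates tree automata and tests whether they separate. Each test consists of two reachability queries for grammar VAS, which are decidable [8].

## 3 Certificates

### 3.1 Nearness

We work in an ultrapower over a non-principal ultrafilter on $\mathbb N$, and use transfer and countable saturation [15]. Sets, maps, and subspaces are standard unless stated otherwise, and are identified with their extensions. Vectors, words, and trees may be nonstandard. Subspaces and linear forms are rational. Recall that an internal set of finite integers has a finite bound.

We write $x\equiv y$ if $x$ and $y$ are congruent modulo every standard positive integer. The *marking* $\bar x$ of $x\in\mathbb N^n$ replaces each infinite entry by $\omega$.

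A *chart* of $x$ is an affine map $\ell:\mathbb Z^r\to\mathbb Z^n$ with $x=\ell(\lambda)$, where all entries of $\lambda$ are positive and infinite. Its *rays* are the standard sequences $j\mapsto\ell(\lambda_0+j\mu)$ with $\lambda_0\in\mathbb Z^r$ and $\mu\in\mathbb N_{>0}^r$. We say that $x$ is *near* $Y$ if it has a chart each of whose rays eventually stays in $Y$.

**Lemma 4.**

(a) *A vector is near a Presburger set iff it belongs to that set.*

(b) *Let $f_1,\dots,f_m,g$ be affine. If each $f_j(z)$ is near $Y_j$, then $g(z)$ is near $g(\bigcap_j f_j^{-1}(Y_j))$.*

*Proof.* A point $x$ of a Presburger set $U$ lies in a linear subset of $U$. Moving its finite coefficients into the base gives a chart with $\ell(\mathbb N^r)\subseteq U$. We call this a chart *inside* $U$. An affine form that is non-negative on $U$ and infinite at $x$ has positive slope on all its rays.

For (b), let $f_j(z)=\ell_j(\lambda_j)$ be the given charts. Take a chart of $(z,\lambda_1,\dots,\lambda_m)$ inside the set defined by these equations and $\lambda_j\ge0$. Its rays project to rays of each $\ell_j$.

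The remaining direction of (a) follows from (b), as nothing is near $\emptyset$. ∎

In particular, if $x$ is near $Y$, then $Y$ has a standard element in every Presburger set that contains $x$.

### 3.2 Boxes

A *gauge* is a decreasing family of sets $\Theta_N\subseteq\mathbb R^r$, for real $N\ge0$, defined by one formula over the ordered field of reals. We require $\Theta_N$ to be a rational polyhedron when $N$ is an integer. Put $\Theta_N^\circ=\{\lambda\mid\lambda+[-N,N]^r\subseteq\Theta_N\}$.

A gauge and two integer affine maps $\ell,\gamma$ describe the *box*
$$\{\ell(\lambda)\mid \lambda\in\mathbb Z^r,\ \gamma(\lambda)\equiv0,\ \lambda\in\Theta_N\text{ for all standard }N\}.$$
Boxes are external sets with finite descriptions. They are closed under products, intersections, and affine images and preimages. Linear sets are boxes, and so is the set of positive infinite integers.

Given a point $\ell(\lambda)$ of a box, we always restrict the box to the least affine subspace containing $\lambda$ and reparametrize. Then every non-constant affine form is infinite at $\lambda$. Consequently $\lambda\in\Theta_N^\circ$ for all standard $N$.

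**Lemma 5.** *In this situation, $\lambda$ is congruent modulo each standard $N$ to a standard integer zero of $\gamma$. For every such zero $\lambda_0$, it is provable that the box has a point $\ell(\lambda')$ with $\lambda'\equiv\lambda_0$. In particular, a non-empty box is provably non-empty.*

*Proof.* The first claim follows from the Smith normal form of $\gamma$. By transfer, all $\Theta^\circ_N$ are non-empty. This is a true sentence about the real field, so it is provable [14]. A point of $\Theta^\circ_{N!}$ yields a point of $\Theta_N$ in $\lambda_0+N!\,\mathbb Z^r$. Saturation gives $\lambda'$. ∎

A *family* $(Y_k)$ is an indexed collection of sets given by a formula. A vector is *certified* for $(Y_k)$ if it lies in a box all of whose points are provably near every $Y_k$.

We use certificates as follows. Suppose a tuple of vectors satisfies finitely many conditions, each stating membership in a Presburger set, membership in a box, or being certified. Then the tuple lies in a box whose points provably satisfy the same conditions for every $k$, with "near" in place of "certified". This gives two rules.

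- If an argument for arbitrary $k$ derives from these conditions that an affine image of the tuple is near some set, then that image is certified.
- If it derives a statement about $k$ alone, then that statement is provable for all $k$, by Lemma 5.

All our arguments of this kind are elementary and formalize in the chosen theory.

### 3.3 Deep Vectors

Let the coordinates be partitioned into groups $1$ and $2$. We write $x^{(i)}$ for $x$ with the entries outside group $i$ set to zero. Fix a *split* subspace $V=V_1\oplus V_2$, where $V_i$ is supported on group $i$.

Let $M\subseteq V\cap\mathbb Z^n$ be a monoid. Write $\Lambda$ for the group and $K$ for the closed convex cone that it generates. We call $M$ *split* if $K$ is closed under both maps $x\mapsto x^{(i)}$.

A vector $e\in\Lambda$ is *deep* if some rational polyhedral cone $C\subseteq K$ contains $e+v$ for all standard $v\in V$.

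**Lemma 6.** *Let $e$ be deep.*

(a) *For standard $w\in\Lambda$, the vector $e+jw$ is deep for all standard $j$ and all sufficiently small infinite $j>0$.*

(b) *Let $e=f(z)$ with $f$ affine and $z\ge0$. Then $z$ has a chart such that, on each ray, the infinite entries of $z$ grow linearly and $f$ takes values $b+jg$ with $b,g\in\Lambda$. Moreover, for every standard $b'\in\Lambda$, we have $b'+jg\in M$ for all large $j$.*

*Proof.* The facet forms of $C$ are infinite at $e$, which gives (a).

For (b), take a chart inside $\{z\ge0\mid f(z)\in\Lambda\cap C\}$. Then $g$ is interior to $K$ in $V$. Choose finitely many elements of $M$ that generate $\Lambda$. Subtracting a small rational multiple of their sum leaves $g$ in the rational cone of $M$. So a positive multiple of $g$ is a sum of elements of $M$ in which all these generators occur. Adding it often enough cancels the negative coefficients of any given element of $\Lambda$. ∎

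Now let $(M_k)$ be a family of monoids that are provably split and contained in $V$. Fix a group $i$. A vector $e$ is *conic* if there is a gauge of cones $C_N\subseteq V_i$ such that:

- $e$ has finite distance from $C_N$ for every standard $N$;
- provably, for each $k$, some $C_N$ lies in a rational polyhedral subcone of $K_k$.

A sum of two conic vectors is conic.

**Lemma 7.**

(a) *Let $x$ lie in a standard coset of $V$ and be certified for $(Y_k)$, where provably each $Y_k$ lies in a translate of $M_k$. Then $x^{(i)}$ is conic.*

(b) *An internal sum is conic if each summand has the form $x^{(i)}$ with $x\in V$ certified for $(M_k)$.*

(c) *Let $e,b$ lie in a standard coset $e_0+V$. Assume:*

- *for each $i$ and each non-zero linear form $f$ on $V_i$, there are conic $e',e''$ with $e^{(i)}=e'+e''$ and $f(e')$ infinite;*
- *modulo each standard $N$, the vector $e-b$ is a sum of vectors certified for $(M_k)$.*

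*Then $(e,b)$ lies in a box whose points provably satisfy the following, for all $k$ and all standard $\delta$: if $b+\delta\in\Lambda_k$, then $e+\delta$ is deep for $M_k$.*

*Proof.* (a) Take a certifying box, and let $C_N$ be the recession cone of $\ell(\Theta_N^\circ)^{(i)}$. The distance condition holds because $x\in\ell(\Theta_N^\circ)$.

Fix $k$. By its chart, each point of the box lies in a linear set with periods in $K_k$. By saturation, there is an $N$ such that finitely many of these linear sets cover all $\ell(\lambda)$ with $\lambda\in\Theta_N\cap\mathbb Z^r$ and $N!\mid\gamma(\lambda)$. Every point of $\Theta^\circ_{N!}$ is a convex combination of such $\lambda$. Hence $C_{N!}$ lies in the cone generated by the $i$-parts of the periods. That cone lies in $K_k$, as $M_k$ is split.

(b) By Carathéodory's theorem and transfer, the sum is a non-negative combination of at most $n$ summands. Let $C_N$ be the closed cone generated by their polyhedra $\ell(\Theta_N^\circ)^{(i)}$. Argue as in (a). This time the bases of the linear sets can be chosen in $M_k$, and we include them among the generators.

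(c) The forms that are finite on a given vector form a subspace. So we can choose finitely many decompositions such that no non-zero form on $V_i$ is finite on all their $e'$. Let $C_N$ be the sum of all cones involved, for both groups.

Consider a non-zero form on $V_i$ that is non-negative on $C_N\cap V_i$. It has a finite lower bound at all $e',e''$ and is infinite at some $e'$. So it is positive and infinite at $e^{(i)}$. Therefore $e-e_0+v\in C_N$ for all standard $N$ and $v\in V$. This is a box condition, and it provably gives the cone required for deepness. In particular, $\Lambda_k$ spans $V$.

Let $\Lambda_0$ be generated by the vectors $\ell(\lambda_0)$ of Lemma 5, taken over all boxes certifying a vector for $(M_k)$. It is finitely generated. By Lemma 5, provably $\Lambda_0\subseteq\Lambda_k+N\mathbb Z^n$ for all $k$ and $N$. By the same lemma and saturation, $e-b\equiv y$ for some $y\in\Lambda_0$. This is again a box condition.

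It follows that $e+\delta\in V\cap(\Lambda_k+N\mathbb Z^n)$ for all standard $N$. Taking for $N$ the index of $\Lambda_k$ in $V\cap\mathbb Z^n$ gives $e+\delta\in\Lambda_k$. ∎

## 4 Models and Pairs

### 4.1 Models

A *relational model* assigns to any two non-terminals a relation $T_{XY}\subseteq\mathbb N^n\times\mathbb N^n$, subject to two axioms.

- **(M1)** $T_{XX}$ is reflexive, the composition of $T_{XY}$ and $T_{YZ}$ lies in $T_{XZ}$, and each relation is closed under adding $(s,s)$ for $s\ge0$.
- **(M2)** There is $\pi\ge1$ such that $(x,x+w)\in T_{XX}$ implies $(x',\,x'+\pi w+\pi w^{(i)})\in T_{XX}$ for $i=1,2$. Here $x'=x+2\pi|w|$, with absolute values taken entrywise.

Axiom (M2) lets the two groups repeat a loop a different number of times. Iterating it shows that the monoid $\{y-x\mid(x,y)\in T_{XX}\}$ is split.

For a grammar with $d$ counters, we take $n=2d$ and write $x=(x_{\rm in},x_{\rm out})$. The entries of $x$ are its *ports*. Put $\operatorname{eff}(x)=x_{\rm out}-x_{\rm in}$ and $\operatorname{diag}(h)=(h,h)$. A *model* of the grammar is a relational model together with sets $R_X\subseteq\mathbb N^{2d}$ such that:

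- **(M3)** $R_X$ is closed under adding $\operatorname{diag}(h)$ for $h\ge0$. If $(x,y)\in T_{XY}$ and $y\in R_Y$, then $x\in R_X$.
- **(M4)** Let $X\to YZ$ be a rule. If $(u,v)\in R_Y$, then $((u,w),(v,w))\in T_{XZ}$. If $(v,w)\in R_Z$, then $((u,w),(u,v))\in T_{XY}$.

In a family of models, the axioms must be provable. They are preserved by *erasing* a coordinate of a relational model, or a counter of a model, which means projecting it away.

Fix a relational model. For markings $m$ at $X$ and $m'$ at $Y$, write $m\Rightarrow m'$ if for every $B\in\mathbb N$ there is a standard $(u,v)\in T_{XY}$ with
$$u\le m\qquad\text{and}\qquad m+v-u\ge\min(m',B).$$
A *pump* for $m$ is a standard $(z,z+w)\in T_{XX}$ with $z\le m$ and $w$ positive on the finite entries of $m$.

By (M1), $\Rightarrow$ is transitive, and $m\Rightarrow(\omega,\dots,\omega)$ at the same non-terminal gives a pump. Also, a standard $(x,y)\in T_{XX}$ with $x\le y$ gives $x\Rightarrow x'$, where $x'$ is $x$ with $\omega$ wherever $y$ is larger.

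**Lemma 8.** *Let $(x,y)$ be near $T_{XY}$ and $\bar x\le m$. Then $m\Rightarrow m'$, where $m'$ is $\bar y$ with $\omega$ inserted wherever $m$ has $\omega$. It suffices that nearness holds after erasing coordinates where $m$ is $\omega$.*

*Proof.* Lemma 4 gives a standard $(u,v)\in T_{XY}$ that, on the coordinates not erased, agrees with the finite entries of $(x,y)$ and is at least $B$ on the infinite ones. ∎

### 4.2 Pairs

A *pair* consists of two hyperfinite paths or trees $s_1,s_2$ that satisfy the same MSO sentences. Set quantifiers range over internal sets. The signature contains the non-terminal labels and countably many further internal predicates, called *marks*. In addition, $s_i$ has an internal assignment of non-negative vectors for group $i$ to its nodes. These vectors are not part of the signature.

In a tree, inner nodes follow binary rules, and a node with vector $(u,w)$ has children with vectors $(u,v)$ and $(v,w)$. Leaves may carry any non-terminal.

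By saturation, every internal subset or finite tuple of nodes in one structure can be *matched* in the other so that the structures remain equivalent. Thus we can *record* countably many internal properties of either structure as marks on both. We always record all Presburger properties of the vectors of $s_1$, and all those of the vectors of $s_2$.

Two subtrees or segments, one from each structure, are *twins* if they satisfy the same sentences. Every subtree or segment has a twin, and twins form a pair, called a *subpair*. Before cutting off subtrees or contracting segments, we record their theories. Twin leaves or steps of the result then stem from twins.

The *value* of a pair of trees combines the two root vectors into one $x\in\mathbb N^{2d}$. The value $(x,y)$ of a pair of paths is formed in the same way from the first and last nodes. The marks in either structure determine the marking of the value and its residues modulo standard integers.

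Given a family of models, a pair is *good* if its value is certified for the corresponding $R_X$ or $T_{XY}$. Otherwise it is *bad*. By Lemma 4, certified values can be shifted and composed according to (M1), (M3), and (M4).

## 5 Linear Case

**Lemma 9 (Iteration, linear case).** *Let $T=T_{XX}$, and let $y-x$ be deep for the monoid of differences of $T$. If $\bar x$ has a pump for $T$ and $\bar y$ has a pump for the converse of $T$, then $(x,y)$ is near $T$.*

*Proof.* Let the pumps have differences $w$ and $w'$. For small infinite $j$, all entries of $x+jw$ and $y+jw'$ are infinite, and their difference is deep. If the first pump starts at $z$, then
$$\{(a,a+jw)\mid j\ge1,\ a\ge z,\ a+(j-1)w\ge z\}$$
is a Presburger subset of $T$ containing $(x,x+jw)$. The same applies at the other end. So we may assume that all entries of $x$ and $y$ are infinite.

Take a ray $(x_j,y_j)$ from Lemma 6(b). For a suitable fixed $r$ and all large $j$, the difference $b+jg$ is the sum of one vector from a fixed finite subset of $M$ and copies of $rg\in M$. Apply fixed elements of $T$ with these differences. The intermediate points have bounded distance from the segment between $x_j$ and $y_j$. Their entries therefore tend to infinity with $j$, and all steps are enabled. ∎

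**Proposition 10 (Paths).** *Consider a family of relational models and a pair of paths. If all twin steps are good, then the pair is good.*

*Proof.* Let $W$ be a split subspace such that the vectors of each $s_i$ lie in finitely many cosets of $W_i$. The cosets may be nonstandard, and we record them. The *class* of a node consists of its non-terminal and its two coset marks. We use lexicographic induction on $n$, $\dim W$, and the number of classes.

*Reductions.* Suppose there are several classes. Cut both paths at the nodes of one class. The interiors of the pieces have fewer classes, so twin pieces are good. Contracting the pieces between the first and last cut leaves one class, and induction applies.

So assume there is one class, and restrict $T=T_{XX}$ to differences in $W$. If $W=0$, the claim follows from reflexivity.

Suppose a non-zero form $f$ on $W_i$ is finite on all differences from the first vector of $s_i$. Then it takes finitely many values there, and we replace $W_i$ by its kernel. Assume there is no such form.

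A coordinate that is finite throughout then vanishes on $W$, so it is constant. We fix its value in $T$ and erase it, which lowers $n$. Hence we may assume that every coordinate is infinite somewhere.

*Deepness.* Let $(x,y)$ be the value. Each step of $s_i$ has a twin, so its difference is the $i$-part of a certified difference. By Lemma 7(b), the differences of prefixes and suffixes of $s_i$ are conic. Each non-zero form on $W_i$ is infinite on some prefix.

Modulo a standard $N$, the certified differences along $s_1$ telescope to $y-x$, because consecutive steps share their residue marks. So Lemma 7(c) applies with $V=W$ and $b=\delta=0$. It puts $y-x$ in a box of provably deep vectors.

*Pumps.* We first find a node $p$ of $s_1$ and a coordinate $c$ with two properties. All nodes before $p$ have finite markings. And provably $\bar x\Rightarrow m$, where $m$ is the marking of $p$ with $\omega$ at $c$.

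If $\bar x$ has an $\omega$, take the first node. Otherwise, for each large standard $\beta$, let $p_\beta$ be the first node with an entry above $\beta$. The prefix up to $p_\beta$ and the segments between these nodes are good together with their twins: their interiors have finitely many values, so induction applies with $W=0$.

If some $p_\beta$ has an $\omega$, use Lemma 8. Otherwise, Dickson's lemma gives two such nodes with strictly increasing markings. Reach the first by Lemma 8 and iterate the segment between them.

Every other coordinate is $\omega$ at some node from $p$ onwards. After erasing $c$, all twin segments are good by induction on $n$. Lemma 8 lets us visit these nodes in order while keeping all $\omega$ entries. So $\bar x$ provably has a pump.

Reading the paths backwards gives a pump for $\bar y$. Lemma 9 concludes the proof. ∎

By (M4), Proposition 10 applies to matched paths in a pair of trees, provided the subpairs hanging off the paths are good.

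## 6 Non-Linear Case

**Proposition 11 (Trees).** *Consider a family of models and a pair of trees. If all twin leaves are good, then the pair is good.*

### 6.1 Rank

Choose a split subspace $V\subseteq\mathbb Q^d$ and integer vectors $e_X$ with the following properties. Values at $X$ have effects in $e_X+V$. Provably, so do the elements of $R_X$, and every $(x,y)\in T_{XY}$ satisfies $\operatorname{eff}(x)-\operatorname{eff}(y)\in e_X-e_Y+V$. The choice $V=\mathbb Q^d$ is always possible.

The *rank* is the triple formed by $d$, $\dim V$, and the number of non-terminals at inner nodes. We use lexicographic induction on the rank. Assume for a contradiction that the pair is bad.

A *requirement* on a node is one of the following, where $\beta$ is standard:

1. its non-terminal is $X$, for a given inner non-terminal $X$;
2. a port of counter $c$ exceeds $\beta$;
3. $|f(\operatorname{eff})|>\beta$, for a given integer form $f$ on group $i$ that is non-zero on $V_i$.

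**Lemma 12.** *Cut a subpair at a definable set of nodes at which all subpairs are good. If some requirement fails at all remaining inner nodes, then the subpair is good.*

*Proof.* For requirement 1, the rank has decreased.

In the other cases, also cut at the nodes with two leaf children, which are good. Each remaining node was inner, or has a parent and a sibling that were inner. So the quantity in question is now bounded at all nodes. Add its value to the non-terminals, keep the consistent rules, and restrict $R$ and $T$ accordingly.

For requirement 2, we add both ports of $c$ and then erase $c$. For requirement 3, we restrict $T_{(X,a)(Y,a')}$ by $f(\operatorname{eff}(x)-\operatorname{eff}(y))=a-a'$ and replace $V$ by $V\cap\ker f$. The axioms are preserved, twin leaves remain good, and the rank decreases. ∎

Every inner node is *rich* for the empty sequence. A node is rich for requirements $r_1,\dots,r_m$ if it has two incomparable descendants that satisfy $r_1$ and are rich for $r_2,\dots,r_m$.

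**Lemma 13.** *The root of a bad subpair is rich for every sequence. This remains true if "exceeds $\beta$" is replaced by "is infinite".*

*Proof.* We use induction on $m$. The case $m=0$ holds because twin leaves are good.

Call a node *special* if it satisfies $r_1$ and is rich for $r_2,\dots,r_m$. A subpair without special nodes is good: cut it at the topmost nodes that are not rich for $r_2,\dots,r_m$, and apply Lemma 12.

If the root is not rich for $r_1,\dots,r_m$, the special nodes lie on one branch. The children of the lowest special node and all subtrees off the path to it have no special nodes. By Proposition 10, the subpair is good.

The last claim follows by saturation. ∎

### 6.2 Iteration

Put $M_Y=\{\operatorname{eff}(x)-\operatorname{eff}(y)\mid(x,y)\in T_{YY}\}$. Let $M$ be the sum of these monoids over all inner non-terminals. It is split by (M2).

Let $X$ be the root of a bad subpair, and let $Y$ be any inner non-terminal. By Lemma 13 and transfer, there are standard derivations leading from $X$ to $Y$, from $Y$ to $X$, and from $X$ to two copies of $X$. Their other leaves carry non-terminals found at leaves of our trees. The sets $R$ of those non-terminals are provably non-empty, and hence so is $R_X$. The following facts are therefore provable for all models.

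- There are $\delta_0,\delta_1,\delta_2$ such that, for sufficiently large entries,
$$(u+\delta_0,v),\ (v+\delta_1,w)\in R_X\quad\text{implies}\quad(u,w+\delta_2)\in R_X.\tag{1}$$
With $\delta=\delta_0+\delta_1+\delta_2$, we have $\operatorname{eff}(R_X)+\delta\subseteq M_X$.
- The effects of $R_Y$, and the differences of effects in $T_{XY}$ and $T_{YY}$, lie in translates of $M_X$. In particular, $M$ and $M_X$ generate the same group and closed cone.

We call $x\in\mathbb N^{2d}$ *deep at $X$* if $\operatorname{eff}(x)+\delta$ is deep for $M$. By Lemma 6(a), this does not depend on the choice of $\delta$.

**Lemma 14.** *The value $x$ of a bad subpair with root $X$ lies in a box of vectors that are provably deep at $X$.*

*Proof.* A *cycle* is a context whose root and hole have the same non-terminal. Every sufficiently large tree or context contains a cycle of bounded size, for a standard bound. Removing cycles repeatedly leaves a remainder of bounded size.

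A cycle or remainder obtained from $s_i$ has finitely many leaves. Choose a twin for each, shift the resulting certified values by large diagonal vectors, and compose them. This gives a certified value whose effect has the original effect as its $i$-part. By Lemma 7(a) and (b), the effects of the subtree at an inner node and of the context above it are conic.

For each non-zero form on $V_i$, Lemma 13 supplies an inner node on whose effect the form is infinite. This is the first hypothesis of Lemma 7(c), with $e=\operatorname{eff}(x)$.

For the second hypothesis, decompose the whole first tree, and let $b$ be the certified effect of the remainder. The recorded residues of effects add up along rules, for both groups. So $e-b$ is a sum of certified cycle effects modulo each standard $N$. Finally, $b+\delta$ is near $M$ and hence in $\Lambda$. ∎

**Lemma 15 (Iteration, non-linear case).** *In any model of the family, if $x$ is deep at $X$ and $\bar x$ has a pump, then $x$ is near $R_X$.*

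*Proof.* As in Lemma 9, we apply the pump a small infinite number of times and assume that all ports of $x$ are infinite. Take a ray $x_j$ from Lemma 6(b), with $\operatorname{eff}(x_j)+\delta=b+jg$.

Fix a standard $\rho\in R_X$. Then $\operatorname{eff}(\rho)+M_X\subseteq\operatorname{eff}(R_X)$ and $\operatorname{eff}(\rho)+\delta\in\Lambda$. By Lemma 6(b), there are $r\ge1$ and $j_0$ such that $rg-\delta$ and all $b+j'g-\delta$ with $j_0\le j'<j_0+r$ are effects in $R_X$. Fix witnesses.

Write $j=j'+qr$. Use (1) to combine one witness of the second kind and $q$ of the first kind in a balanced binary tree. The total effect is $b+jg-\delta=\operatorname{eff}(x_j)$.

A complete subtree with $t$ leaves has effect $trg+O(1)$. Each intermediate point is preceded by $O(\log j)$ maximal complete subtrees and unfinished applications of (1). So it lies within $O(\log j)$ of the segment between the input and output of $x_j$. All entries on that segment grow linearly in $j$. Hence $x_j\in R_X$ for large $j$. ∎

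### 6.3 Pumping

It remains to find pumps. We will use auxiliary families of models, for the same grammar and possibly with one counter erased. "Bad" continues to refer to the original family.

**Lemma 16.** *Suppose all subpairs are good for an auxiliary family. Then the marking $\bar x$ of each bad subpair provably has a pump in all models of that family.*

*Proof.* Let $X$ be the root. Apply Lemma 13 to the sequence that has, for each counter $c$ in turn, $2d$ copies of "a port of $c$ is infinite", and ends with "the non-terminal is $X$".

We descend through the resulting binary pattern in $s_1$. At the current node we keep a marking $m$, at least as large as the node's marking, such that provably $\bar x\Rightarrow m$. By Proposition 10 and Lemma 8, we can move to any descendant without losing an $\omega$.

At a level for counter $c$, let $y,z$ be the next two pattern nodes, with $y$ to the left of $z$. If one of them has an $\omega$ that $m$ lacks, move there. If $m$ has $\omega$ on both ports of $c$, move to either.

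In the remaining case, $m$, $y$, and $z$ have $\omega$ on the same single port of $c$. By symmetry, let it be the input port. Let $a$ be the lowest common ancestor of $y$ and $z$, with children $a_1,a_2$. Match these nodes in $s_2$, and use the same letters for their values.

Argue in a model. Adding an infinite number to all parameters of a chart of $z$ shows that $z+s$ is near $R$, for some $s\ge0$ that is infinite where $z$ is infinite and zero elsewhere. Shifting the context from $a_2$ to $z$ shows that $a_2+s$ is near $R$.

By (M4), the step from $a+(0,s_{\rm out})$ to $a_1+(0,s_{\rm in})$ is near $T$. The shifted context below $a_1$ continues to $y+(0,s_{\rm in})$. Since $s$ is supported on the $\omega$ entries of $m$, Lemma 8 applies. We arrive at $y$ with a new $\omega$ on the output port of $c$.

So each level for $c$ adds an $\omega$ until both ports of $c$ have one. We end at $X$ with $\omega$ on all ports. ∎

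### 6.4 Reduction to High Values

Fix a standard $B$. A vector in $\mathbb N^d$ is *large* if some entry is at least $B$, and *small* otherwise. A value is *high* if its input and output are both large, and *low* if both are small.

**Lemma 17.** *In any family of models, if all twin leaves and all high subpairs are good, then all subpairs are good.*

*Proof.* We first show that a subpair that is not low is good if all its low subpairs are good. High subpairs are good by assumption, so by symmetry let its input be large and its output small.

At a node of this kind, with children $(u,v)$ and $(v,w)$, go left if $v$ is small and right otherwise. The chosen child is again of this kind, and its sibling is low or high. The path ends in a leaf, so Proposition 10 applies.

There are finitely many low values for each non-terminal. They are standard and visible in the marks. If an uncertified one occurs, take a lowest such occurrence. Each of its children is good, either because it is low or by the first part. Then the value is certified, a contradiction.

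So all low subpairs are good, and the first part covers the rest. ∎

### 6.5 Pumping All Branches at Once

If $d=0$, Lemmas 14 and 15 already give a contradiction. So let $d\ge1$.

By Dickson's lemma, the bad subpairs with a given root have finitely many minimal markings. Let $F$ be the set of all these pairs $(X,m)$. Choose $B$ larger than their finite entries.

For a model $\mathcal M$ of the original family and $\nu\in\mathbb N$, consider the following statement.

> $\mathsf H(\mathcal M,\nu)$: Let $(X,m)\in F$, and let $x$ be high and deep at $X$, with $\bar x\ge m$. Then $x+\operatorname{diag}(h)$ is near $R_X$ for all $h\in\mathbb N^d$ with $\|h\|_1=\nu$.

Diagonal shifts do not change effects. By Lemma 15, it suffices for $\mathsf H(\mathcal M,\nu)$ that the marking of each such $x+\operatorname{diag}(h)$ has a pump.

**Lemma 18.** *Provably, every $\mathcal M$ satisfies $\mathsf H(\mathcal M,\nu)$ for all sufficiently large $\nu$.*

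*Proof.* Fix $(X,m)\in F$ and a counter $c$. We apply Lemma 16 to two auxiliary families.

First, erase $c$. All subpairs become good by the induction on the rank. So there is $(z',z'+w')\in T_{XX}$ such that, outside the ports of $c$, we have $z'\le m$ and $w'$ is positive on the finite entries of $m$.

Second, put $R^\infty_X=\{x\mid\exists t\in\mathbb N:\ x+t\mathbf 1\in R_X\}$, and define $T^\infty$ by shifting both components by $t\mathbf 1$. This is a model that contains $\mathcal M$. If $x$ is the value of a bad subpair and $t$ is infinite, then $x+t\mathbf 1$ is near $R$ by Lemmas 14 and 15. So all subpairs are good for this family. We obtain $(z'',z''+w'')\in T_{XX}$ with $w''$ positive on all finite entries of $m$, but with no bound on $z''$.

Repeat the first element until the ports outside $c$ on which $m$ is finite exceed $z''$. Then repeat the second until the total difference is positive on all finite entries of $m$. The composite can start from a standard $z$ with $z\le m$ outside the ports of $c$. It is a pump for the marking of $x+\operatorname{diag}(h)$ once $h[c]$ is large enough.

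For large $\nu$, every $h$ with $\|h\|_1=\nu$ has such a counter $c$. ∎

**Lemma 19.** *Provably, $\mathsf H(\mathcal M,\nu+1)$ implies $\mathsf H(\mathcal M,\nu)$.*

*Proof.* Define $\mathcal M^\nu$ by
$$R^\nu_X=\{x\mid x+\operatorname{diag}(h)\in R_X\text{ for all }h\ge0\text{ with }\|h\|_1=\nu\},$$
$$T^\nu_{XY}=\{(x,y)\mid(x+s,y+s)\in T_{XY}\text{ for all }s\ge0\text{ with }\|s_{\rm in}\|_1=\|s_{\rm out}\|_1=\nu\}.$$
This is a model. Axioms (M1) to (M3) are inherited directly. For (M4), shifting a step by $s$ shifts a left sibling by $\operatorname{diag}(s_{\rm in})$ and a right sibling by $\operatorname{diag}(s_{\rm out})$. Thus the sibling receives the full surplus $\nu$.

Consider the family of all $\mathcal M^\nu$, indexed by those $(\mathcal M,\nu)$ for which $\mathsf H(\mathcal M,\nu)$ holds. Good subpairs remain good for it, since $R\subseteq R^\nu$. Bad subpairs that are high become good, by Lemma 14, the definition of the family, and Lemma 4.

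By Lemma 17, all subpairs are good for this family. By Lemma 16, provably every $(X,m)\in F$ has a pump in each of its models.

Now assume $\mathsf H(\mathcal M,\nu+1)$, and take $X,m,x,h$ as in $\mathsf H(\mathcal M,\nu)$. Let $(z,z+w)\in T^{\nu+1}_{XX}$ be a pump for $m$. Since $x$ is high, it is at least $B$ on some input port $p$ and some output port $q$. By the choice of $B$, we have $x\ge z+1_p+1_q$, where $1_p,1_q$ are unit vectors.

Put $s=\operatorname{diag}(h)+1_p+1_q$. Then $(z+s,z+s+w)\in T_{XX}$ and $z+s\le x+\operatorname{diag}(h)$. This is the required pump. ∎

*Proof of Proposition 11.* By Lemmas 18 and 19, provably $\mathsf H(\mathcal M,0)$ holds for all $\mathcal M$. With Lemma 14, the value of any high bad subpair would be certified in the original family. So all high subpairs are good. By Lemma 17 the pair is good, contrary to our assumption. ∎

### 6.6 Proof of Proposition 3

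Call two trees, or two contexts, *$k$-equivalent* if they act identically in every deterministic bottom-up automaton with at most $k$ states. This is a congruence of finite index.

Let $R^k_X$ contain $x$ if there are $k$-equivalent derivation trees $t_1,t_2$ from $X$ such that, on group $i$, the yield of $t_i$ is a non-negative run from $x_{\rm in}$ to $x_{\rm out}$. Define $T^k_{XY}$ in the same way from contexts. For $(x,y)$, the left yield leads from $x_{\rm in}$ to $y_{\rm in}$ and the right yield from $y_{\rm out}$ to $x_{\rm out}$.

This is a family of models. Axiom (M2) holds with $\pi=k!$, because the $k!$-th and $2\cdot k!$-th powers of a context are $k$-equivalent. The other axioms are immediate. Moreover, provably, $\mathcal T_1$ and $\mathcal T_2$ are inseparable iff $0\in R^k_S$ for all $k$.

Assume they are inseparable. Transfer gives $k$-equivalent trees $t_i\in\mathcal T_i$ for an infinite $k$. They satisfy the same MSO sentences, so they form a pair with value $0$.

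Twin leaves use the same terminal rule $X\to a$. Their value lies in the Presburger set $\{(u,u+a)\mid u\ge0,\ u+a\ge0\}$, which is contained in every $R^k_X$. So they are good.

By Proposition 11, the vector $0$ is certified for $(R^k_S)$. By Lemmas 4 and 5, it is provable that $0\in R^k_S$ for all $k$. This proves Proposition 3, and with it Theorem 1. ∎

## 7 Conclusion

One can decide whether the disjointness of two visibly pushdown VASS languages has an explanation without counters. The proof rests on Proposition 11, which turns one nonstandard derivation into an argument valid for a whole family of models.

The proposition has uses beyond separability. For example, it decides whether, for every $N$, a grammar VAS has an accepting run that fires each marked terminal with counter $c$ at least $N$. Put all counters in group 1, index the models by $N$, and pair a derivation for infinite $N$ with itself. A positive answer is then provable, and a negative one is found by reachability queries.

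We leave open the complexity of these problems, and in particular whether the Hyper-Ackermann upper bound of [8] extends to them.

## References

[1] R. Alur, P. Madhusudan. Adding nesting structure to words. *J. ACM* 56(3), 2009.

[2] C. Bizière, J. Leroux, G. Sutre. Solving the reachability problem for branching vector addition systems via semilinear inductive invariants. arXiv:2607.09558, 2026.

[3] L. Clemente, W. Czerwiński, S. Lasota, C. Paperman. Regular separability of Parikh automata. ICALP 2017.

[4] W. Czerwiński, S. Lasota. Regular separability of one counter automata. LICS 2017.

[5] W. Czerwiński, S. Lasota, R. Meyer, S. Muskalla, K. Narayan Kumar, P. Saivasan. Regular separability of well-structured transition systems. CONCUR 2018.

[6] W. Czerwiński, G. Zetzsche. An approach to regular separability in vector addition systems. LICS 2020.

[7] R. Guttenberg, W. Czerwiński, S. Lasota. Reachability and related problems in vector addition systems with nested zero tests. LICS 2025. arXiv:2502.07660.

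[8] R. Guttenberg, E. Keskin, R. Meyer. PVASS reachability is decidable. LICS 2026. arXiv:2504.05015.

[9] R. M. Karp, R. E. Miller. Parallel program schemata. *J. Comput. Syst. Sci.* 3(2), 1969.

[10] E. Keskin, R. Meyer. On the separability problem of VASS reachability languages. LICS 2024.

[11] E. Kopczyński. Invisible pushdown languages. LICS 2016.

[12] J. Leroux. Vector addition system reachability problem: a short self-contained proof. POPL 2011.

[13] R. J. Parikh. On context-free languages. *J. ACM* 13(4), 1966.

[14] A. Tarski. *A Decision Method for Elementary Algebra and Geometry.* University of California Press, 1951.

[15] R. Goldblatt. *Lectures on the Hyperreals.* Springer, 1998.
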